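\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remarks}[equation]{Remarks}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\cx}{\mathfrak}
\newcommand{\m}{\mathfrak m}
\newcommand{\Fp}{\mathbb F_p}

\begin{document}

\title[Canonical minimal resolutions in transcendence degree one]
{Canonical minimal resolutions \\ in transcendence degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}

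\begin{abstract}
Tchernev constructed canonical symmetry-preserving minimal free
resolutions of monomial ideals and toric rings, using in some positive
characteristics a base field extension of large transcendence degree.
We show that transcendence degree one always suffices: a single explicit
curve serves all monomial ideals and toric rings in $n$ variables.
In characteristic $p$ no extension is needed for monomial ideals if
$p>n$, or for toric rings if $p>n/2$. The degree and both ranges are
optimal, apart from small values of $n$. In particular, we prove
Tchernev's conjecture that toric rings require transcendental extensions.
If the extension must be purely transcendental, the optimal degree for
monomial ideals lies between $\lfloor n/(p+1)\rfloor$ and $n-3$ when
$n>\max(p,4)$. The lower bound comes from a restriction on finite
subgroups of Cremona groups in characteristic $p$, which we prove without
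resolution of singularities.
\end{abstract}

\maketitle

\section*{Introduction}

Maschke's averaging argument lifts the action of a finite group on a
graded module to the minimal free resolution, provided the order of the
group is invertible in the base field. In the modular case a lift need not
exist. This affects the problem of describing the minimal resolutions of
monomial ideals and toric rings canonically, because a construction that
makes no choices must carry along every symmetry of its input.

For monomial ideals in characteristic zero, a canonical construction is
obtained by using Moore--Penrose inverses in the work of
Yuzvinsky~\cite{Y}. Eagon, Miller, and Ordog~\cite{EMO} gave a closed
combinatorial formula, and Li, Miller, and Ordog~\cite{LMO} extended it to
lattice ideals. Both exclude finitely many primes, at which their
resolutions depend on choices. Tchernev~\cite[Theorems~4.4 and~5.6]{Tc}
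reached all characteristics by passing to a purely transcendental
extension of the base field on which the symmetries act. He proved that
for monomial ideals over $\Fp$ algebraic extensions are not enough, and
conjectured the same for toric rings~\cite[Remarks~4.5(b)]{Tc}. His
extension has roughly one variable for each of a large family of
splittings. For one ideal with four generators its transcendence degree is
$74$ in characteristic $2$ and $71$ in characteristic $3$. He asked how
small the degree can be made~\cite[Remarks~5.8(e), Example~6.1(a)]{Tc}.

Our main result, Theorem~\ref{T:main}, lowers the transcendence degree to
at most one, for every monomial ideal and every toric ring, over every
base field. The resolution remains canonical and explicit, and it remains
an equivariant direct summand of the starting resolution used
in~\cite{Tc}. When the field is extended, it becomes the function field of
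a curve that depends only on the set of variables. With $n$ variables and
in characteristic $p$, this happens only if $p$ divides the order of the
symmetry group, hence only if $p\le n$, and for toric rings only if
$p\le n/2$. We keep Tchernev's method of flows and change the way the
splittings are averaged:
\begin{itemize}
\item each ordering of the variables singles out one generalized inverse
of the differential on each stratum;
\item these are averaged with weights read off from a Vandermonde
determinant;
\item the weights need only $n$ distinct field elements permuted like the
variables, and we use the roots of a polynomial over $\Bbbk(t)$ with
Galois group $S_n$.
\end{itemize}

Theorem~\ref{T:optimal} shows that these bounds are exact. Over a finite
or algebraically closed field of characteristic $p$, a transcendental
extension is necessary for some monomial ideal in $n\ge6$ variables
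precisely when $p\le n$, and for some toric ring in $n\ge15$ variables
precisely when $p\le n/2$. The conjecture on toric rings holds for every
prime, and already for normal toric rings; see Theorem~\ref{T:toric}.

Our curve is in general not rational, so one may ask whether a bounded
degree is also attainable with purely transcendental extensions.
Theorem~\ref{T:pure} shows that it is not. For $n>\max(p,4)$ the optimal
degree for monomial ideals is then the least $d$ such that $S_n$ embeds in
the Cremona group $\Cr_d(\Bbbk)$, and
\[
\lfloor n/(p+1)\rfloor\le d\le n-3 .
\]
In characteristic zero, large symmetric groups are excluded from
$\Cr_d(\Bbbk)$ by the work of Prokhorov and Shramov~\cite{PS} and
Birkar~\cite{Bi}. Much less is known in characteristic $p$,
see~\cite[Section~8]{D}, and we know of no earlier proof there that $d$
tends to infinity with $n$. Our proof applies Smith theory to the mod $p$
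\'etale cohomology of all projective models of a rational function field
at once. It gives the order of growth of $d$ for fixed $p$, but not its
exact value.

Section~\ref{S:weights} reduces the construction of a resolution to the
choice of a system of weights. Section~\ref{S:fields} produces two fields
that carry such weights, and Section~\ref{S:main} proves the main theorem.
In Section~\ref{S:obstruction} we give a cohomological obstruction to
symmetric resolutions, which we apply in Section~\ref{S:optimal}.
Section~\ref{S:pure} treats purely transcendental extensions.

\section{Vector fields and weights}\label{S:weights}

We fix a field $\Bbbk$ with prime field $\mathbb F$ and a set $X$ of $n$
variables. In any polynomial ring on $X$ we write $\m$ for the ideal
generated by $X$. We consider a $\Bbbk[X]$-module $N$ graded by a monoid
$A$, a group $G\subseteq\Sym(X)$, and a finite $G$-stable set
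$\Sigma\subseteq A$, of one of two kinds.
\begin{itemize}
\item \emph{The monomial case.} Here $N$ is a proper monomial ideal,
$A=\mathbb N^X$, and $G$ is the group of all permutations preserving $N$.
The set $\Sigma$ consists of the degrees of the least common multiples of
nonempty sets of minimal generators.
\item \emph{The toric case.} Here $N=\Bbbk[Q]$ for a pointed affine
semigroup $A=Q$ whose minimal generators are indexed by $X$. The group
$G=\Aut Q$ is the stabilizer in $\Sym(X)$ of the lattice
$\Lambda\subseteq\mathbb Z^X$ of relations among the generators. The set
$\Sigma$ consists of the degrees in which $\Tor^{\Bbbk[X]}(N,\Bbbk)$ is
nonzero.
\end{itemize}
We order $A$ by divisibility. For $a\in A$, the \emph{Koszul simplicial
complex} $\Delta_a$ consists of the sets $\tau\subseteq X$ such that
$a=b+\sum_{x\in\tau}\deg x$ for some $b$ with $N_b\ne0$. In the toric case
these are the subsets of the supports of the monomials of degree $a$. The
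degree $a$ part of the Koszul complex of $N$ is the reduced chain complex
of $\Delta_a$ shifted by one, so that
\begin{equation}\label{E:hochster}
\Tor_i^{\Bbbk[X]}(N,\Bbbk)_a=\widetilde\HH_{i-1}(\Delta_a;\Bbbk);
\end{equation}
see \cite[Theorems~1.34 and~9.2]{MS}.

\begin{definition}\label{D:symmetric}
A \emph{$G$-field} is an extension field $K$ of $\Bbbk$ with an action of
$G$ by $\Bbbk$-automorphisms. Then $G$ acts diagonally on $K[X]$ and on
$N_K=K\otimes_\Bbbk N$. A \emph{symmetric resolution} of $N$ over $K$ is a
resolution $\cx M\to N_K$ by finite free $K[X]$-modules, with differential
zero modulo $\m$, together with an action of $G$ on $\cx M$ that commutes
with the differential and the augmentation and satisfies
$\gamma(fv)=\gamma(f)\gamma(v)$ for $f\in K[X]$ and $v\in\cx M$.
\end{definition}

The action is not required to respect any grading. Every solution of
\cite[Problem~5.1]{Tc} is therefore a symmetric resolution, and our lower
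bounds apply to that problem. The resolutions we construct are $A$-graded,
and $\gamma\in G$ sends degree $a$ to degree $\gamma a$.

We recall the starting resolutions of \cite[Sections~4 and~5]{Tc}. Let
$B_i$ be the set of sequences
\begin{equation}\label{E:sequence}
a_0\xrightarrow{m_1}a_1\xrightarrow{m_2}\cdots\xrightarrow{m_i}a_i,
\end{equation}
where $a_j\in\Sigma$ and $m_j\ne1$ is a monomial with
$a_j=a_{j-1}+\deg m_j$. The degree of \eqref{E:sequence} is $a_i$. The
group $G$ permutes the finite set $B=\bigsqcup B_i$. Let $C_i$ be the
$\mathbb F$-vector space with basis $B_i$. On $C=\bigoplus C_i$ define
$\partial=\sum_{j=0}^{i-1}(-1)^j\partial_j$, where $\partial_j$ omits
$a_j$ and, if $j>0$, multiplies the two adjacent labels. On
$\cx F_K=K[X]\otimes_{\mathbb F}C$ let $\delta$ be the $K[X]$-linear map
that vanishes on $B_0$ and sends \eqref{E:sequence} to
$(-1)^im_i\cdot(a_0\to\cdots\to a_{i-1})$ for $i\ge1$. With differential
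$\phi=\partial+\delta$, the complex $\cx F_K$ is an $A$-graded free
resolution of $N_K$. This is \cite[Proposition~3.3.27]{OW} in the monomial
case, where $\cx F_K$ is called the lcm-resolution, and
\cite[Theorem~9.2]{TV} in the toric case. The diagonal action of $G$
commutes with $\partial$, with $\delta$, and with the augmentation. The
homogeneous components of the complex $(C,\partial)$ are the
\emph{strata}.

By a \emph{generalized inverse} over $K$ we mean a $K$-linear map $D$ on
$K\otimes_{\mathbb F}C$ that raises homological degree by one, preserves
$A$-degrees, and satisfies $\partial D\partial=\partial$. The next
statement combines \cite[Proposition~2.7, Theorem~3.2, and
Corollary~3.3]{Tc}. We include a short proof.

\begin{lemma}\label{L:flow}
Let $D$ be a generalized inverse over a $G$-field $K$. On $\cx F_K$ define
the vector field $W$ and its flow $\Phi$ by
\[
W=D\partial D(1-D\partial),\qquad \Phi=1-\phi W-W\phi .
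\]
Let $\ell$ be the largest cardinality of a chain in $\Sigma$. Then
$\Phi^\ell$ is a homogeneous projection of $\cx F_K$ onto a minimal graded
free resolution $\cx M$ of $N_K$. If $D$ commutes with $G$, then so does
$\Phi^\ell$, and $\cx M$ is a symmetric resolution.
\end{lemma}

\begin{proof}
The map $e=D\partial$ is idempotent, $e\partial=0$, and $W=eD(1-e)$. Hence
$W^2=0$ and $W\partial=e$, which gives $\partial W\partial=\partial$ and
$W\partial W=W$. It follows that $\Phi W=-W\delta W$, and by induction
$\Phi^kW=W(-\delta W)^k$. The map $W$ preserves the span of the basis
elements of each degree, while $\delta$ sends a basis element to a
multiple of one of strictly smaller degree. Thus $\Phi^\ell W=0$. Since
$\Phi$ commutes with $\phi$,
\[
\Phi^\ell-\Phi^{\ell+1}=\phi\Phi^\ell W+\Phi^\ell W\phi=0 .
\]
So $\Phi^\ell$ is a homogeneous idempotent chain map homotopic to the
identity, and its image $\cx M$ is a graded projective, hence free,
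resolution. Modulo $\m$ we have
$\phi\Phi\equiv\partial-\partial W\partial=0$. Therefore
$\phi(\cx M)\subseteq\cx M\cap\m\cx F_K=\m\cx M$. The last assertion is
clear from the formulas.
\end{proof}

It remains to find equivariant generalized inverses. Let $\Omega$ be the
set of orderings $o=(x_1,\dots,x_n)$ of $X$. An ordering $o$ orders the
monomials lexicographically. Encode \eqref{E:sequence} by the word
$(m_0,m_1,\dots,m_i)$, where $m_0$ is the least monomial of degree $a_0$,
and order these words lexicographically. This totally orders each $B_i$.
An element $\gamma\in G$ carries the order defined by $o$ to the order
defined by $\gamma o$.

In the matrix of $\partial\colon C_i\to C_{i-1}$, take the
lexicographically first maximal independent set of rows and the
lexicographically first maximal independent set of columns. The square
submatrix they cut out is invertible. Its inverse, extended by zeros,
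defines a map $D_o\colon C_{i-1}\to C_i$. The matrix of $\partial$ is
block diagonal with respect to $A$-degree, so $D_o$ preserves $A$-degrees.
The selected basis elements of $C_i$ span a complement to $\Ker\partial$
on which $D_o\partial$ is the identity. Hence
\begin{equation}\label{E:ordered}
\partial D_o\partial=\partial
\qquad\text{and}\qquad
\gamma D_o\gamma^{-1}=D_{\gamma o}\quad(\gamma\in G).
\end{equation}
In the language of \cite{EMO}, the chosen rows and columns form a hedge.

\begin{definition}
A \emph{system of weights} in a $G$-field $K$ is a function
$w\colon\Omega\to K$ such that $\sum_o w(o)=1$ and
$w(\gamma o)=\gamma(w(o))$ for all $\gamma\in G$ and $o\in\Omega$.
\end{definition}

\begin{proposition}\label{P:weights}
Let $K$ be a $G$-field.

(a) If $w$ is a system of weights in $K$, then $D_w=\sum_o w(o)D_o$ is a
generalized inverse that commutes with $G$.

(b) Suppose the order of the kernel of the action of $G$ on $K$ is
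invertible in $\Bbbk$. Then $K$ has a system of weights, and $N$ has a
symmetric resolution over $K$.
\end{proposition}

\begin{proof}
Part (a) follows from \eqref{E:ordered}. For (b) we use the classical
fact that the trace of the Galois extension $K/K^G$ is surjective. It
gives $\theta\in K$ with $\sum_{\gamma\in G}\gamma(\theta)=1$. The group
$G$ acts freely on $\Omega$, so we may fix $o\in\Omega$, put
$w(\gamma o)=\gamma(\theta)$, and put $w=0$ off the orbit of $o$. Now
apply (a) and Lemma~\ref{L:flow}.
\end{proof}

\section{Two fields of coefficients}\label{S:fields}

The weights in Proposition~\ref{P:weights}(b) depend on choices. Here we
construct two $\Sym(X)$-fields with weights given by formulas.

For $n\ge2$ let $f=\xi^n+c_1\xi^{n-1}+\dots+c_n\in\Bbbk[t][\xi]$, where
\[
c_i=(t-1)\,t^{\,i(2n-i)-1}\quad(1\le i<n),
\qquad c_n=t\,(t-1)^{n^2+2}.
\]

\begin{lemma}\label{L:galois}
For every field $\Bbbk$, the polynomial $f$ is separable over $\Bbbk(t)$
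and has Galois group $S_n$.
\end{lemma}

\begin{proof}
By Eisenstein's criterion at $t=0$, the polynomial $f$ is irreducible. Its
derivative is nonzero because $c_{n-1}\ne0$. So $f$ is separable and its
Galois group is transitive.

At $t=1$ the Newton polygon has vertices $(0,0)$, $(n-1,1)$, and
$(n,n^2+2)$. Over $\Bbbk((t-1))$, therefore, $f$ is the product of a
linear factor and an irreducible factor of degree $n-1$. Hence the Galois
group is doubly transitive.

At $t=\infty$ we have $\deg c_i=i(2n-i)$ for $i<n$ and $\deg c_n=n^2+3$.
The Newton polygon consists of $n-2$ segments of length one, with slopes
$-(2n-1),-(2n-3),\dots,-5$, and one segment of length two with slope
$-7/2$. Over $\Bbbk((1/t))$, therefore, $f$ is the product of $n-2$ linear
factors and an irreducible quadratic. Hence the Galois group contains a
transposition. By double transitivity it contains all transpositions.
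\end{proof}

\begin{definition}
Let $\Bbbk_X$ be the quotient of the polynomial ring
$\Bbbk(t)[\,y_x\mid x\in X\,]$ by the relations obtained by equating
coefficients in
\[
\prod_{x\in X}(\xi-y_x)=f .
\]
The group $\Sym(X)$ acts on $\Bbbk_X$ by fixing $t$ and permuting the
$y_x$.
\end{definition}

\begin{proposition}\label{P:curve}
The ring $\Bbbk_X$ is a finitely generated field of transcendence degree
one over $\Bbbk$, and
\begin{equation}\label{E:vandermonde}
w(x_1,\dots,x_n)=
\frac{\prod_{i}y_{x_i}^{\,n-i}}{\prod_{i<j}(y_{x_i}-y_{x_j})}
\end{equation}
is a $\Sym(X)$-equivariant system of weights in $\Bbbk_X$.
\end{proposition}

\begin{proof}
A polynomial ring in $n$ variables is free of rank $n!$ over its symmetric
polynomials, so $\Bbbk_X$ has dimension $n!$ over $\Bbbk(t)$. It maps onto
the splitting field of $f$, which has the same dimension by
Lemma~\ref{L:galois}. Thus $\Bbbk_X$ is that splitting field, and the
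$y_x$ are distinct. Formula \eqref{E:vandermonde} is visibly equivariant.
Reordering the variables changes its denominator by the sign of the
permutation. So $\sum_o w(o)$ equals $\det(y_{x_j}^{\,n-i})$ divided by
$\prod_{i<j}(y_{x_i}-y_{x_j})$, which is $1$.
\end{proof}

Now let $n\ge5$. Take indeterminates $s_x$ for $x\in X$, and let
$\Bbbk_X^{\mathrm{cr}}$ be the field generated over $\Bbbk$ by their
cross-ratios. Given $o=(x_1,\dots,x_n)$, write $s_i=s_{x_i}$ and set
\[
u_i=\frac{(s_i-s_2)(s_3-s_1)}{(s_i-s_1)(s_3-s_2)}\quad(4\le i\le n),
\qquad \zeta(o)=\prod_{i=4}^n u_i^{\,i}.
\]

\begin{proposition}\label{P:cross}
The field $\Bbbk_X^{\mathrm{cr}}$ is purely transcendental of degree $n-3$
over $\Bbbk$, and
\begin{equation}\label{E:lagrange}
w(o)=\frac{\zeta(o)^{\,n!-1}}{\prod_{o'\ne o}\bigl(\zeta(o)-\zeta(o')\bigr)}
\end{equation}
is a $\Sym(X)$-equivariant system of weights in it.
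\end{proposition}

\begin{proof}
The fractional linear transformation sending $s_1,s_2,s_3$ to
$\infty,0,1$ sends $s_i$ to $u_i$ and preserves cross-ratios. So
$u_4,\dots,u_n$ are algebraically independent and generate
$\Bbbk_X^{\mathrm{cr}}$. Put $c=4+\dots+n$, and note that $c>n$. In
$\zeta(o)$ the factors $s_3-s_1$, $s_3-s_2$, $s_i-s_2$, and $s_i-s_1$ have
the pairwise distinct exponents $c$, $-c$, $i$, and $-i$. By unique
factorization $\zeta(o)$ determines $o$, so \eqref{E:lagrange} is defined.
It is equivariant because $\zeta$ is. Finally, $\sum_o w(o)$ is the
leading coefficient in the Lagrange interpolation formula for $\xi^{n!-1}$
at the $n!$ nodes $\zeta(o)$, and so equals $1$.
\end{proof}

\section{Canonical resolutions}\label{S:main}

One more observation is needed for the range of primes in the toric case.

\begin{lemma}\label{L:half}
In the toric case, let $p>n/2$ be a prime. Then the image of $G$ in
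$\Sym(B)$ has order prime to $p$.
\end{lemma}

\begin{proof}
Since $n<2p$, a nontrivial Sylow $p$-subgroup of $G$ is generated by a
single $p$-cycle $\sigma$. We show that $\sigma$ acts trivially on $B$.
Let $U\subseteq X$ be its support. The vectors in $\mathbb Q^U$ with
coordinate sum zero form an irreducible $\mathbb Q[\sigma]$-module. This
module is not contained in $\mathbb Q\Lambda$, because distinct variables
have distinct degrees and $Q$ lies in a torsion-free group. Hence it meets
$\mathbb Q\Lambda$ in zero. It contains $\sigma v-v$ for every
$v\in\Lambda$, so every $v\in\Lambda$ is constant on $U$.

Let $m$ be a monomial of degree $a\in\Sigma$. Suppose that some $x\in U$
has a larger exponent in $m$ than some $x'\in U$. By the previous
paragraph the same is true in every monomial of degree $a$. All these
monomials are then divisible by $x$, so $\Delta_a$ is a cone, which
contradicts \eqref{E:hochster}. Thus $\sigma$ fixes every monomial whose
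degree lies in $\Sigma$. In particular it fixes each element of $\Sigma$.
Each label in \eqref{E:sequence} is a quotient of two such monomials, and
so is fixed as well.
\end{proof}

We call a construction \emph{canonical} if it involves no choices, and so
commutes with renaming the variables.

\begin{theorem}\label{T:main}
Let $\Bbbk$ be any field, of characteristic $p\ge0$, and let $N$ be a
monomial ideal or a toric ring in $n$ variables, with symmetry group $G$.
There is a canonical explicit construction of
\begin{itemize}
\item a $G$-field $\Bbbk'$, equal to $\Bbbk$ or to $\Bbbk_X$, and thus of
transcendence degree at most one over $\Bbbk$, and
\item a homogeneous $G$-equivariant projection of $\cx F_{\Bbbk'}$ onto a
minimal $A$-graded free resolution $\cx M$ of $N_{\Bbbk'}$.
\end{itemize}
In particular $\cx M$ is a symmetric resolution. We have $\Bbbk'=\Bbbk$ in
each of the following cases:
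\begin{enumerate}
\item $p$ does not divide $|G|$, for instance $p=0$ or $p>n$;
\item $N$ is a toric ring and $p>n/2$;
\item $N$ is a monomial ideal for which the construction of
\cite[Theorem~5.6]{Tc} does not extend the field.
\end{enumerate}
For $n\ge5$ the construction also works with $\Bbbk_X$ replaced by the
purely transcendental extension $\Bbbk_X^{\mathrm{cr}}$ of degree $n-3$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L:flow} it suffices to specify $\Bbbk'$ and an equivariant
generalized inverse $D$ over it. If $p=0$ or $p>n$, take $\Bbbk'=\Bbbk$
and $D=D_w$ with $w=1/n!$.

Let $0<p\le n$. The generalized inverses over $\Fp$ that commute with $G$
form a finite set $\mathcal S$, the solution set of an explicit system of
linear equations. If $\mathcal S$ is empty, take $\Bbbk'=\Bbbk_X$ and
$D=D_w$ with $w$ as in \eqref{E:vandermonde}. For the last assertion of
the theorem use $\Bbbk_X^{\mathrm{cr}}$ and \eqref{E:lagrange} instead.

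If $\mathcal S$ is nonempty, take $\Bbbk'=\Bbbk$ and select an element of
$\mathcal S$ as follows. An ordering $o$ encodes $N$ by an integer matrix.
In the monomial case its rows are the exponent vectors of the minimal
generators, in lexicographic order. In the toric case it is the Hermite
normal form of $\Lambda$. Two orderings give the same matrix exactly when
they lie in the same $G$-orbit. The orderings that give the
lexicographically least matrix thus form one orbit. For $o$ in this orbit,
write the elements of $\mathcal S$ as matrices with entries in
$\{0,\dots,p-1\}$, using the bases $B_i$ as ordered by $o$, and let $D$ be
the lexicographically least one. An element of $\mathcal S$ commutes with
$G$, so it has the same matrix for $o$ and for $\gamma o$. Hence $D$ does
not depend on $o$.

It remains to see that $\mathcal S\ne\emptyset$ in cases (1)--(3). In
cases (1) and (2) the image of $G$ in $\Sym(B)$ has order prime to $p$, by
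hypothesis and by Lemma~\ref{L:half} respectively. The average of the
conjugates of any $D_o$ under this image then lies in $\mathcal S$. In
case (3) the unweighted averages of the matroidal splittings used
in~\cite{Tc} form an element of $\mathcal S$.
\end{proof}

\begin{remarks}\label{R:main}
(a) One may also use $\Bbbk_X$ and \eqref{E:vandermonde} for all monomial
ideals in $\Bbbk[X]$ simultaneously. The restriction of $D_w$ to the
stratum of degree $a$ then depends only on the generators of degree at
most $a$. So if $I_{\le m}$ is generated by the minimal generators of $I$
that divide $m$, its resolution is a subcomplex of that of $I$. The
functoriality described in \cite[Remarks~5.8(c)]{Tc} is therefore
available in transcendence degree one.

(b) Over some base fields a finite extension suffices. If $\Bbbk$ has a
Galois extension with group $S_n$, as $\Fp(t)$ does, then
Proposition~\ref{P:weights}(b) applies to that extension. This explains
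the hypothesis on $\Bbbk$ in Theorem~\ref{T:optimal}.
\end{remarks}

\begin{example}
For odd $p$, the ideal $I(p)$ of \cite[Definition~7.1]{Tc} has as symmetry
group the dihedral group of order $2p$. This group acts faithfully on
$\Fp(t)$ by $t\mapsto\pm t+c$, with $c\in\Fp$. So $I(p)$ has a symmetric
resolution over $\Fp(t)$ by Proposition~\ref{P:weights}(b). For $I(3)$,
transcendence degree two was obtained in \cite[Example~6.1(a)]{Tc}, and
degree one was left open.
\end{example}

\section{An obstruction}\label{S:obstruction}

From now on $\Bbbk$ has characteristic $p>0$. Let $K$ be an extension of
$\Bbbk$ and let $P$ be a finite group. For a bounded chain complex $V$ of
$K[P]$-modules with finite-dimensional homology, let $h^j(V)$ be the
dimension of the hypercohomology group $\mathbb H^j(P,V)$, where $V_i$ is
placed in cohomological degree $-i$. The two hypercohomology spectral
sequences give
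\begin{align}
h^j(V)&\le\sum_i\dim\HH^{i+j}(P,V_i),\label{E:first}\\
h^j(V)&\le\sum_i\dim\HH^{i+j}\bigl(P,\HH_i(V)\bigr).\label{E:second}
\end{align}

\begin{definition}
The complex $V$ is \emph{tight} if \eqref{E:second} is an equality for
every $j$.
\end{definition}

A complex with zero differential is tight. Tightness is preserved by
shifts and by quasi-isomorphisms. It also passes to direct summands,
because both sides of \eqref{E:second} are finite and additive.

\begin{proposition}\label{P:obstruction}
Suppose that $N$ has a symmetric resolution over a $G$-field $K$. Let $P$
be a subgroup of $G$ that acts trivially on $K$ and fixes $a\in A$. Then
the reduced chain complex $\widetilde C(\Delta_a;K)$ is tight as a complex
of $K[P]$-modules.
\end{proposition}

\begin{proof}
Let $\cx M$ be the symmetric resolution, and let $\cx K$ be the Koszul
resolution of $K$ over $K[X]$. With tensor products over $K[X]$, the two
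augmentations give quasi-isomorphisms
\[
\cx M\otimes K\longleftarrow\cx M\otimes\cx K
\longrightarrow N_K\otimes\cx K .
\]
They are maps of complexes of $K[P]$-modules for the diagonal actions,
since $P$ acts trivially on $K$. The complex on the left has zero
differential, so the complex on the right is tight. The group $P$ permutes
the $A$-homogeneous components of the latter. Its component of degree $a$
is therefore a direct summand, and that component is a shift of
$\widetilde C(\Delta_a;K)$.
\end{proof}

\begin{lemma}\label{L:not-tight}
Let a nontrivial elementary abelian $p$-group $P$ act on a finite
simplicial complex $\Delta$. Then $\widetilde C(\Delta;K)$ is not tight in
either of the following cases.

(a) The group $P$ fixes a vertex $z$ and preserves a connected component
$L$ of $\Delta$, and no nonempty face of $L$ is $P$-stable.

(b) The group $P$ has order $p\ge3$ and permutes the nonempty faces
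freely, and $\Delta$ is homotopy equivalent to a two-dimensional torus.
\end{lemma}

\begin{proof}
(a) The complex $\widetilde C(\Delta;K)$ is quasi-isomorphic to the
relative complex $C(\Delta,z;K)$. Since $z\notin L$, the latter has the
unreduced complex $V=C(L;K)$ as a direct summand. So it suffices to show
that $V$ is not tight. If $P$ has rank $r$, then
$\dim\HH^j(P,K)=\binom{j+r-1}{r-1}$. As $\HH_0(V)=K$, the right side of
\eqref{E:second} is at least this large. On the other hand, each $V_i$ is
a sum of modules induced from one-dimensional, hence trivial, modules over
proper subgroups of $P$. These subgroups have rank less than $r$. By
Shapiro's lemma and \eqref{E:first}, we get $h^j(V)=o(j^{r-1})$ as
$j\to\infty$.

(b) All terms of $\widetilde C(\Delta;K)$ are free, except for $K$ in
degree $-1$. So \eqref{E:first} gives $h^j\le1$ for $j\ge1$. The homology
modules in degrees $1$ and $2$ have dimensions $2$ and $1$, so they are
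not free. A nonfree finite-dimensional module over a cyclic group of order
$p$ has nonzero cohomology in every nonnegative degree. Hence the right
side of \eqref{E:second} is at least $2$.
\end{proof}

\section{Necessity of transcendental extensions}\label{S:optimal}

We put $q=p$ if $p$ is odd and $q=4$ if $p=2$. An elementary abelian group
of order $q$ that acts freely on a finite set does so by even
permutations. We will also use the following fact. If $\Bbbk$ is finite or
algebraically closed and $K$ is algebraic over $\Bbbk$, then
$\Aut(K/\Bbbk)$ is abelian, so the commutator subgroup of any group acting
on $K$ over $\Bbbk$ acts trivially.

We begin with an ideal for which the admissible fields can be described
completely.

\begin{definition}
For $n>q$, let $J_n\subset\Bbbk[X]$ be the ideal generated by the
monomials $x^3y$, for distinct $x,y\in X$, and the monomials
$x^2\prod_{y\in U}y$, for $U\subset X$ with $|U|=q$ and $x\notin U$. Its
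symmetry group is $\Sym(X)=S_n$.
\end{definition}

\begin{theorem}\label{T:monomial}
Let $n>\max(p,4)$. The ideal $J_n$ has a symmetric resolution over an
$S_n$-field $K$ if and only if $S_n$ acts faithfully on $K$.
\end{theorem}

\begin{proof}
A faithful action suffices by Proposition~\ref{P:weights}(b). If the
action is not faithful, its kernel contains $A_n$, because $n\ge5$. Choose
a $q$-subset $U\subset X$ and a variable $z\notin U$. Let $P\subset A_n$
be an elementary abelian group of order $q$ that acts regularly on $U$ and
fixes the other variables. It fixes the degree $a$ of
$z^3\prod_{y\in U}y$.

For $\tau\subseteq U$, the monomial $z^3\prod_{y\in U\setminus\tau}y$ lies
in $J_n$ exactly when $\tau\ne U$, and $z^2\prod_{y\in U\setminus\tau}y$
lies in $J_n$ exactly when $\tau=\emptyset$. So $\Delta_a$ is the disjoint
union of the vertex $z$ and the boundary $L$ of the simplex on $U$. The
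complex $L$ is connected because $q\ge3$, and it has no nonempty
$P$-stable face. By Lemma~\ref{L:not-tight}(a) and
Proposition~\ref{P:obstruction}, there is no symmetric resolution over
$K$.
\end{proof}

\begin{definition}
Let $m$ be a positive multiple of $q$, and let $e_0,\dots,e_{m+1}$ be a
basis of a free abelian group. Let $Q_m$ be the semigroup generated by the
degrees of $2m+1$ variables $x_i,y_i,z$, and $Q'_m$ the semigroup
generated by the degrees of $2m+2$ variables $x_i,y_i,u,v$, where
$1\le i\le m$ and
\[
\begin{array}{lllll}
Q_m\colon & \deg x_i=e_i, & \deg y_i=3e_0-e_i, & \deg z=2e_0; & \\[2pt]
Q'_m\colon & \deg x_i=e_i, & \deg y_i=e_0-e_i, & \deg u=e_{m+1}, &
\deg v=2e_0-e_{m+1}.
\end{array}
\]
\end{definition}

Both semigroups are pointed, since the linear form with value $2$ on $e_0$
and $1$ on the other $e_i$ is positive on the generators. Comparing
coordinates shows that the listed generators are minimal. The group $S_m$
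acts on both by permuting the indices. The semigroup $Q'_m$ is normal,
since it consists of all lattice points $\sum b_ie_i$ in the convex cone
\[
b_0\ge\sum_{i=1}^m\max(0,-b_i)+2\max(0,-b_{m+1}).
\]
The next theorem proves the conjecture in \cite[Remarks~4.5(b)]{Tc}.

\begin{theorem}\label{T:toric}
Let $Q$ be $Q_m\times\mathbb N^s$ or $Q'_m\times\mathbb N^s$, with
$s\ge0$. If $\Bbbk[Q]$ has a symmetric resolution over a $G$-field $K$,
then $A_m$ acts nontrivially on $K$. In particular, if $\Bbbk$ is finite
or algebraically closed, then $K$ is transcendental over $\Bbbk$.
\end{theorem}

\begin{proof}
Take $a=6e_0$ for $Q_m$ and $a=2e_0$ for $Q'_m$. In a monomial of degree
$a$ the variables $x_i$ and $y_i$ have equal exponents, as do $u$ and $v$,
and the variables coming from $\mathbb N^s$ do not occur. So the monomials
of degree $a$ are the $x_iy_ix_jy_j$ with $1\le i\le j\le m$, together
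with $z^3$ in the first case and $uv$ in the second. Thus $\Delta_a$ is
the disjoint union of a simplex fixed pointwise by $S_m$ and the connected
complex $L$ with facets $\{x_i,y_i,x_j,y_j\}$.

Let $P\subseteq A_m$ be an elementary abelian group of order $q$ acting
freely on $\{1,\dots,m\}$. A nonempty face of $L$ involves one or two
indices, while the orbits of $P$ have $q\ge3$ elements. So no such face is
$P$-stable. By Lemma~\ref{L:not-tight}(a) and
Proposition~\ref{P:obstruction}, the group $P$ acts nontrivially on $K$.
The last assertion follows because $A_m$ is the commutator subgroup of
$S_m$.
\end{proof}

To reach the ends of the two ranges of primes we need examples in $p$ and
in $2p$ variables.

\begin{proposition}\label{P:boundary}
Let $\Bbbk$ be finite or algebraically closed. If $p\ge7$, some monomial
ideal in $p$ variables has no symmetric resolution over any algebraic
extension of $\Bbbk$. If $p\ge11$, the same holds for some toric ring in
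$2p$ variables.
\end{proposition}

\begin{proof}
Let $T$ be the simplicial complex on $\mathbb Z/p$ whose facets are the
translates of $\{0,1,3\}$ and $\{1,3,4\}$. For $p\ge7$ this is a
well-known triangulation of the torus. Indeed, triangulate the plane with
vertex set $\mathbb Z^2$ and edge directions $(1,0)$, $(0,1)$, $(-1,1)$,
and divide by the kernel of $(b,c)\mapsto b+3c\bmod p$. The residues
$\pm1,\pm2,\pm3$ are distinct and nonzero, so the quotient is the
simplicial complex $T$. It is preserved by the dihedral group of maps
$j\mapsto\pm j+c$. The commutator subgroup of this group is the group $P$
of translations. In both examples below the dihedral group acts by
symmetries, so $P$ acts trivially on every algebraic $G$-field.

Take variables $y_j$, for $j\in\mathbb Z/p$, and the ideal generated by
the monomials $\prod_{j\notin F}y_j$, with $F$ a facet of $T$. In the
degree $a$ of $\prod_j y_j$ we have $\Delta_a=T$, whose nonempty faces are
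permuted freely by $P$. Lemma~\ref{L:not-tight}(b) and
Proposition~\ref{P:obstruction} give the first assertion.

For the second put $F_i=i+\{0,1,3,4\}$, for $i\in\mathbb Z/p$. The
dihedral group permutes these sets. Let
$Q\subset\mathbb N^{\mathbb Z/p}\times\mathbb N$ have the $2p$ minimal
generators
\[
\deg y_j=(e_j,0),\qquad \deg x_i=\Bigl(\sum_{j\notin F_i}e_j,\,1\Bigr).
\]
The monomials of degree $a=(\sum_je_j,1)$ are the
$x_i\prod_{j\in F_i}y_j$, so $P$ permutes the nonempty faces of $\Delta_a$
freely. The vertex $x_i$ lies in only one facet, so $\Delta_a$ collapses
onto the union of the tetrahedra $F_i$. For $p\ge11$ the residues
$\pm1,\dots,\pm4$ are distinct, so the edge $\{i,i+4\}$ lies in no
tetrahedron other than $F_i$. Collapsing all faces that contain these
edges leaves $T$. We conclude as before.
\end{proof}

Write $t(N)$ for the least transcendence degree over $\Bbbk$ of a
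$G$-field over which $N$ has a symmetric resolution.

\begin{theorem}\label{T:optimal}
Let $\Bbbk$ be a finite or algebraically closed field of characteristic
$p>0$.

(a) For $n\ge6$, the maximum of $t(N)$ over all monomial ideals in $n$
variables is $1$ if $p\le n$, and $0$ otherwise.

(b) For $n\ge15$, the maximum of $t(N)$ over all toric rings in $n$
variables is $1$ if $p\le n/2$, and $0$ otherwise.
\end{theorem}

\begin{proof}
The upper bounds are given by Theorem~\ref{T:main}. The lower bound in (a)
follows from Theorem~\ref{T:monomial} if $p<n$, and from
Proposition~\ref{P:boundary} if $p=n$, in which case $p\ge7$. In (b), if
$p<n/2$ then $n\ge2q+1$, and we apply Theorem~\ref{T:toric} to
$Q_q\times\mathbb N^{n-2q-1}$. If $p=n/2$ then $p\ge11$, and
Proposition~\ref{P:boundary} applies.
\end{proof}

\section{Purely transcendental extensions}\label{S:pure}

In this section $\Bbbk$ is an arbitrary field of characteristic $p>0$. The
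\emph{Cremona group} $\Cr_d(\Bbbk)$ is the group of $\Bbbk$-automorphisms
of the rational function field $E=\Bbbk(s_1,\dots,s_d)$. Let $c(n)$ be the
least $d$ such that $S_n$ embeds in $\Cr_d(\Bbbk)$.

\begin{theorem}\label{T:pure}
(a) For $n\ge5$ we have $\lfloor n/(p+1)\rfloor\le c(n)\le n-3$.

(b) Every monomial ideal and every toric ring in $n$ variables has a
symmetric resolution over a purely transcendental extension of degree
$c(n)$. If $n>\max(p,4)$, then $J_n$ has none over a purely transcendental
extension of smaller degree.

(c) If $m\ge5$ is a multiple of $q$, then $\Bbbk[Q_m]$ and $\Bbbk[Q'_m]$
have no symmetric resolution over a purely transcendental extension of
degree less than $c(m)$.
\end{theorem}

The substance is the lower bound in (a). We deduce it at the end of the
section from the following statement.

\begin{theorem}\label{T:cremona}
Let $\Gamma$ be a finite subgroup of $\Cr_d(\Bbbk)$, and let
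$P_1,\dots,P_k$ be nontrivial $p$-subgroups of $\Gamma$. Let $\mathcal N$
be the simplicial complex of those sets $\alpha\subseteq\{1,\dots,k\}$ for
which $P_\alpha=\langle P_i\mid i\in\alpha\rangle$ is a $p$-group. Then
$\HH^j(\mathcal N;\Fp)=0$ for all $j\ge d$.
\end{theorem}

Covering the singular set of an action by fixed sets of $p$-subgroups, and
applying Smith theory to these, is a method from topology; see
Brown~\cite[Chapter~IX]{Br} and Quillen~\cite{Q}. Farb~\cite{F} uses
nerves of fixed sets in the same way to bound the dimension of an action.
What we have to supply is an acyclic space. We do not know that $\Gamma$
acts regularly on a smooth projective model of $E$, so we work with the
limit of all projective models.

A faithful action on $E$ extends to one on $E\otimes_\Bbbk\overline\Bbbk$.
Until Theorem~\ref{T:cremona} is proved we may therefore assume that
$\Bbbk$ is algebraically closed. We write $\HH^i(Y)$ for \'etale
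cohomology with coefficients in $\Fp$, and refer to \cite{Mi} for its
basic properties. If $Z$ is projective over an algebraically closed field
of characteristic $p$, then
\begin{equation}\label{E:vanishing}
\HH^i(Z)=0\qquad\text{for } i>\dim Z .
\end{equation}
This follows from the Artin--Schreier sequence, because Frobenius minus
the identity is surjective on each of the finite-dimensional spaces
$\HH^i(Z,\mathcal O_Z)$.

A \emph{model} of $E$ is an integral projective variety over $\Bbbk$ with
function field identified with $E$. One model \emph{dominates} another if
the birational map from the first to the second is a morphism. The models
form a directed set under domination. A model $Y$ is \emph{acyclic} if
$\HH^0(Y)=\Fp$ and $\HH^i(Y)=0$ for $i>0$. The next lemma is akin to the
homotopy invariance of tame cohomology, which H\"ubner and
Schmidt~\cite[Theorem~15.4]{HS} prove assuming resolution of
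singularities.

\begin{lemma}\label{L:acyclic}
Every model $Y$ of $E=\Bbbk(s_1,\dots,s_d)$ is dominated by a normal
acyclic model.
\end{lemma}

\begin{proof}
We use induction on $d$, the case $d=0$ being trivial. Put
$E_0=\Bbbk(s_1,\dots,s_{d-1})$. We may assume that $Y$ is normal and
dominates $\mathbb P^{d-1}\times\mathbb P^1$. The generic fiber of
$Y\to\mathbb P^{d-1}$ is then a normal projective curve with function
field $E_0(s_d)$, so it is $\mathbb P^1_{E_0}$. By the flattening theorem
\cite[Premi\`ere partie, Th\'eor\`eme~5.2.2]{RG}, there is a blow-up
$S_1\to\mathbb P^{d-1}$ such that the strict transform $Y_1$ of $Y$ is
flat over $S_1$.

The closure in $Y_1$ of the point $s_d=0$ of the generic fiber is a model
of $E_0$ that dominates $S_1$. By induction it is dominated by a normal
acyclic model $S$. The scheme $Y_1\times_{S_1}S$ is flat over $S$ with
generic fiber $\mathbb P^1_{E_0}$. Hence it is integral and its fibers
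have dimension one. By the choice of $S$ it has a section. Let $Y'$ be its
normalization, a normal model of $E$ that dominates $Y$. The map
$g\colon Y'\to S$ again has one-dimensional fibers and generic fiber
$\mathbb P^1_{E_0}$. It also has a section: the closure of $s_d=0$ in $Y'$
is finite and birational over the normal variety $S$, and so is isomorphic
to $S$.

We claim that $g_*\Fp=\Fp$ and $R^ig_*\Fp=0$ for $i>0$. Let $\widetilde S$
be the spectrum of the strict henselization of $S$ at a geometric point.
It is normal and integral; let $L$ be its function field. The stalk of
$R^ig_*\Fp$ at the point is $\HH^i(\widetilde Y)$, where
$\widetilde Y=Y'\times_S\widetilde S$. By proper base change this is the
cohomology of the geometric fiber, so it vanishes for $i\ge2$ by
\eqref{E:vanishing}.

The noetherian scheme $\widetilde Y$ is a limit of schemes \'etale over
$Y'$. So it is normal, and its generic points lie in the generic fiber
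$\mathbb P^1_L$. Hence it is integral, and $\HH^0(\widetilde Y)=\Fp$.
Finally, consider the restriction maps
\[
\HH^1(\widetilde Y)\longrightarrow\HH^1(\mathbb P^1_L)
\longrightarrow\HH^1(\Spec L),
\]
the second given by the point $s_d=0$. The first is injective, because a
generically trivial finite \'etale cover of a normal integral scheme is
trivial. The second is an isomorphism by the Artin--Schreier sequence,
since $\HH^0(\mathbb P^1_L,\mathcal O)=L$ and
$\HH^1(\mathbb P^1_L,\mathcal O)=0$. Because of the section, the composite
factors through $\HH^1(\widetilde S)=0$. So $\HH^1(\widetilde Y)=0$, which
proves the claim. The Leray spectral sequence now gives
$\HH^i(Y')=\HH^i(S)$ for all $i$.
\end{proof}

\begin{lemma}\label{L:flags}
There is a cofinal set $\mathcal Y$ of models of $E$ on which $\Gamma$
acts regularly, with the following property. If a subgroup of $\Gamma$ is
generated by $p$-subgroups and fixes a point of some $Y\in\mathcal Y$,
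then it is a $p$-group.
\end{lemma}

\begin{proof}
Any model $Y$ is dominated by one on which $\Gamma$ acts regularly, namely
the closure of the image of the rational map
$y\mapsto(\gamma y)_\gamma$ from $Y$ to $\prod_{\gamma\in\Gamma}Y$.

Let $\mathrm{Fl}$ be the variety of complete flags in the regular
representation $\Bbbk[\Gamma]$. By Galois descent,
$E\otimes_\Bbbk\Bbbk[\Gamma]$ has an $E$-basis of vectors invariant under
the diagonal action. The flag spanned by this basis defines an equivariant
rational map from any model to $\mathrm{Fl}$. Let $\mathcal Y$ consist of
the models on which $\Gamma$ acts regularly and this map is a morphism.
Passing to closures of graphs shows that $\mathcal Y$ is cofinal.

A subgroup that fixes a point of $Y\in\mathcal Y$ preserves a complete
flag in $\Bbbk[\Gamma]$, so it acts faithfully by triangular matrices. Its
elements of $p$-power order are unitriangular. If they generate the
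subgroup, it is a finite unitriangular group in characteristic $p$, hence
a $p$-group.
\end{proof}

Morphisms between models in $\mathcal Y$ are equivariant. So for each
subgroup $P\subseteq\Gamma$ the reduced fixed loci $Y^P$ form an inverse
system. The next proof is the classical argument of Smith theory,
see~\cite[Chapter~III]{B}, carried out in the limit.

\begin{lemma}\label{L:smith}
Let $P$ be a $p$-subgroup of $\Gamma$. Then
$\varinjlim_{Y\in\mathcal Y}\HH^i(Y^P)$ is zero for $i>0$, and for $i=0$
it is the group $\Fp$ of constant functions.
\end{lemma}

\begin{proof}
For $P=1$, the limit over $\mathcal Y$ equals the limit over all models.
By Lemma~\ref{L:acyclic} this equals the limit over the acyclic models,
and the assertion follows.

Otherwise choose a normal subgroup $P'$ of index $p$, for which we may
assume the assertion, and a generator $\sigma$ of $P/P'$. For
$Y\in\mathcal Y$ put $V=Y^{P'}$, and let
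$\pi\colon V\to\overline V=V/\langle\sigma\rangle$ be the finite quotient
map. Let $\mathcal A=\pi_*\Fp$, and let $\mathcal E$ be the direct image
on $\overline V$ of the constant sheaf $\Fp$ on $V^\sigma=Y^P$. These
sheaves have the cohomology of $V$ and of $Y^P$, respectively. Put
$\tau=1-\sigma$ and $\nu=\tau^{p-1}$. There are exact sequences
\begin{gather*}
0\to\nu\mathcal A\to\mathcal A\to\tau\mathcal A\oplus\mathcal E\to0,
\qquad
0\to\tau\mathcal A\to\mathcal A\to\nu\mathcal A\oplus\mathcal E\to0,\\
0\to\tau^{j+1}\mathcal A\to\tau^j\mathcal A
\xrightarrow{\ \tau^{p-1-j}\ }\nu\mathcal A\to0
\qquad(1\le j\le p-1).
\end{gather*}
In the first two, the surjection is given by multiplication by $\tau$ or
$\nu$ together with restriction to the fixed locus. Exactness is checked
on stalks. At a free orbit the stalk of $\mathcal A$ is
$\Fp[\tau]/(\tau^p)$ and that of $\mathcal E$ is zero. At a fixed point
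both stalks are $\Fp$ and $\tau$ acts as zero.

These sequences are compatible with the maps of the inverse system, so we
may take direct limits of their long exact cohomology sequences. For each
of the sheaves $\mathcal B$ above, put
$b^i(\mathcal B)=\dim\varinjlim\HH^i(\overline V,\mathcal B)$. This is
zero for $i>2d$ by \cite[Theorem~VI.1.1]{Mi}. The first two sequences give
\begin{align*}
b^i(\tau\mathcal A)+b^i(\mathcal E)&\le b^i(\mathcal A)+b^{i+1}(\nu\mathcal A),\\
b^i(\nu\mathcal A)+b^i(\mathcal E)&\le b^i(\mathcal A)+b^{i+1}(\tau\mathcal A).
\end{align*}
By descending induction on $i$, all these numbers are finite. Adding the
first inequality for even $i\ge0$ and the second for odd $i$, we get
$\sum_ib^i(\mathcal E)\le\sum_ib^i(\mathcal A)=1$.

Let $\chi=\sum(-1)^ib^i$. The remaining sequences show that all
$b^i(\tau^j\mathcal A)$ are finite and that
$\chi(\tau\mathcal A)=(p-1)\chi(\nu\mathcal A)$. Hence
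\[
1=\chi(\mathcal A)=p\,\chi(\nu\mathcal A)+\chi(\mathcal E),
\]
and $\chi(\mathcal E)\ne0$. If some $Y^P$ were empty, the same would hold
for every model in $\mathcal Y$ dominating $Y$, and $\chi(\mathcal E)$
would vanish. So every $Y^P$ is nonempty. The constant functions then give
$b^0(\mathcal E)\ge1$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cremona}]
For $Y\in\mathcal Y$ let $Z(Y)=Y^{P_1}\cup\dots\cup Y^{P_k}$. The action
is faithful and the $P_i$ are nontrivial, so $\dim Z(Y)\le d-1$. By
\eqref{E:vanishing}, $\HH^j(Z(Y))=0$ for $j\ge d$. The Mayer--Vietoris
spectral sequence of this closed cover is
\[
E_1^{a,b}=\bigoplus_{|\alpha|=a+1}\HH^b\bigl(Y^{P_\alpha}\bigr)
\ \Longrightarrow\ \HH^{a+b}\bigl(Z(Y)\bigr),
\]
and it is functorial in $Y$. Pass to the direct limit over $\mathcal Y$.
By Lemma~\ref{L:flags} the terms with $\alpha\notin\mathcal N$ vanish. By
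Lemma~\ref{L:smith} each nonempty $\alpha\in\mathcal N$ contributes the
constants $\Fp$ for $b=0$ and nothing for $b>0$. The first page thus
becomes the simplicial cochain complex of $\mathcal N$. Therefore
$\HH^j(\mathcal N;\Fp)=\varinjlim\HH^j(Z(Y))$, which is zero for $j\ge d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:pure}]
(a) The action of $S_n$ on $\Bbbk_X^{\mathrm{cr}}$ is faithful, since the
elements $\zeta(o)$ in Proposition~\ref{P:cross} are distinct. This gives
the upper bound.

For the lower bound let $S_n\subseteq\Cr_d(\Bbbk)$ and put
$r=\lfloor n/(p+1)\rfloor$, which we may assume positive. Choose $r$
disjoint blocks of $p+1$ letters, and in each block choose two $p$-cycles
with different supports. The two cycles generate a transitive group on
$p+1$ letters, which is not a $p$-group. Cycles from different blocks
commute. So a set of these $2r$ cycles generates a $p$-group exactly when
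it contains at most one from each block. The corresponding complex
$\mathcal N$ is the join of $r$ two-point sets, a sphere of dimension
$r-1$. Theorem~\ref{T:cremona} gives $r-1<d$.

(b) Restrict a faithful action of $S_n$ to $G$ and apply
Proposition~\ref{P:weights}(b). The assertion on $J_n$ follows from
Theorem~\ref{T:monomial}.

(c) By Theorem~\ref{T:toric}, the group $A_m$ acts nontrivially on any
field over which there is a symmetric resolution. As $m\ge5$, the action
of $S_m$ on that field is faithful.
\end{proof}

\begin{remarks}
(a) Theorem~\ref{T:cremona} is sharp in every dimension $d\ge1$. In
$\mathrm{PSL}_{d+1}(\Fp)$ take the subgroups generated by the elementary
matrices in positions $(i,i+1)$, with $i\in\mathbb Z/(d+1)$. Every proper
subfamily generates a $p$-group, and the whole family generates
$\mathrm{PSL}_{d+1}(\Fp)$. So $\mathcal N$ is a sphere of dimension $d-1$.
This group acts faithfully on $\mathbb P^d$, and by the theorem it does
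not embed in $\Cr_{d-1}(\Bbbk)$.

(b) We have not determined the exact value of $c(n)$. Likewise, although
$t(N)$ is always $0$ or $1$, we have no closed criterion that decides
between the two values for a given $N$. Theorem~\ref{T:main} gives
sufficient conditions for the first, and Proposition~\ref{P:obstruction}
leads to sufficient conditions for the second.
\end{remarks}

\end{document}
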